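\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\pebb}[2]{\genfrac{\langle}{\rangle}{0pt}{}{#1}{#2}}
\newcommand{\pf}{\hfill$\diamond$\medskip}

\begin{document}

\title{Thresholds for families of multisets,\\ by unions and intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Bekmetjev, Brightwell, Czygrinow and Hurlbert showed that every sequence of
nontrivial increasing families of multisets has a threshold, and hence that every
graph sequence has a pebbling threshold. We give a short, self-contained proof
that uses no shadow theorem. It compares a random multiset with the union, or
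with the intersection, of several independent ones. Separately, we give a
counting proof, without compressions, of their multiset analog of Lov\'asz's
shadow bound.
\end{abstract}

\section{Introduction}\label{Intro}

We identify a multiset $A$ of $[n]=\{1,\ldots,n\}$ with its vector of
multiplicities $(A(1),\ldots,A(n))$, and write $|A|=\sum_iA(i)$ for its size.
Inclusion is the coordinatewise order, so union and intersection are the
coordinatewise maximum and minimum.

\subsection{Pebbling}\label{Pebbling}

Let $G$ be a connected graph on $[n]$, and read a multiset $A$ as a
{\it distribution} with $A(i)$ pebbles on vertex $i$. A {\it pebbling step}
trades two pebbles on a vertex for one pebble on a neighbor. The distribution is
{\it solvable} if, for each vertex $z$, some sequence of steps (possibly empty)
ends with a pebble on $z$. The question behind this paper is how many pebbles
make a typical distribution solvable.

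\subsection{Random Distributions}\label{Random}

Let $\cG=(G_1,G_2,\ldots)$ be a sequence of graphs with $V(G_n)=[n]$, and let
$P_\cG(n,r)$ be the proportion of the distributions of $r$ pebbles on $G_n$ that
are solvable. A function $t=t(n)$ is a {\it threshold} for $\cG$, written
$t\in th(\cG)$, if
$$P_\cG(n,t\omega)\to1\quad\mbox{and}\quad P_\cG(n,t/\omega)\to0$$
whenever $\omega=\omega(n)\to\infty$. The numbers $t\omega$ and $t/\omega$ are
rounded to the nearest integer. Bekmetjev, Brightwell, Czygrinow and Hurlbert
proved that thresholds always exist.

\begin{theorem}[{\cite[Theorem 1.3]{BBCH}}]\label{graphs}
For every graph sequence $\cG$, the function
$t(n)=\min\{r\mid P_\cG(n,r)\ge1/2\}$ belongs to $th(\cG)$.
\end{theorem}

This is a special case of their main theorem, which does not mention graphs. Let
$\cM_n$ be the set of all multisets of $[n]$, and let $\cM_n(r)$ consist of those
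of size $r$. For $\cF\subseteq\cM_n$ put
$P_r(\cF)=|\cF\cap\cM_n(r)|/|\cM_n(r)|$. Call $\cF$ {\it increasing} if it is
closed under adding elements, and {\it nontrivial} if it is neither $\emptyset$
nor $\cM_n$.

\begin{theorem}[{\cite[Theorem 1.5]{BBCH}}]\label{main}
For each $n$, let $\cF_n\subseteq\cM_n$ be a nontrivial increasing family, and let
$t=t(n)=\min\{r\mid P_r(\cF_n)\ge1/2\}$. If $\omega=\omega(n)\to\infty$, then
$P_{t\omega}(\cF_n)\to1$ and $P_{t/\omega}(\cF_n)\to0$.
\end{theorem}

Nontriviality is implicit in \cite{BBCH}: for the two trivial families $P_r$ is
identically $0$ or identically $1$. The solvable distributions on a graph form an
increasing family that contains $(1,\ldots,1)$ and omits $(0,\ldots,0)$, so
Theorem~\ref{main} implies Theorem~\ref{graphs}.

Theorem~\ref{main} is the multiset form of a theorem of Bollob\'as and
Thomason~\cite{BT}. The proof in \cite{BBCH} starts from the shadow theorem of
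Macaulay~\cite{Mac} and Clements and Lindstr\"om~\cite{CL}, and then estimates two
kinds of colexicographic initial segments in four cases. Moews
\cite[Section 2]{Moews} later proved the sharp statement that, for increasing
$\cF$, real $x\ge 0$ and $s\ge r\ge1$, the bound $P_r(\cF)\ge r/(r+x)$ implies
$P_s(\cF)\ge s/(s+x)$. This also yields Theorem~\ref{main}. His argument starts
from the same shadow theorem and continues with an induction on binomial
representations.

Our aim is to prove Theorem~\ref{main} with no extremal set theory. For subsets
there is a well-known proof of this kind, which takes a union of independent
random sets (see \cite[Section 1.5]{JLR}). It does not carry over as it stands.
It gives exponential decay of the failure probability, whereas the family
$\{A\mid A(1)\ge1\}$ has $1-P_r=(n-1)/(n+r-1)$. Indeed, the union argument stops
working once $r$ is of order $n$. The point of our proof is that intersections
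take over exactly there. For multisets with independent geometric
multiplicities, one of the two operations always applies.

The ingredients are not new. The geometric model, and its comparison with the
uniform model through the mean and variance of the size, are used by Moews
\cite[Section 3]{Moews} and by Bevan and Threlfall \cite[Section 2]{BeTh}. The
inequality we obtain from intersections is familiar, for subsets, from
reliability theory (see \cite[Section 2.5]{Gri}). We have not seen them combined
to prove Theorem~\ref{main}. The resulting error term is $O(\omega^{-1/2})$, as in
\cite{BBCH}; we do not recover the $O(1/\omega)$ of Moews.

The paper \cite{BBCH} contains a second multiset theorem, an analog of
Lov\'asz's form of the Kruskal--Katona theorem. The {\it shadow} $\partial\cA$ of
$\cA\subseteq\cM_n(t)$ consists of the multisets obtained by deleting one element
from a member of $\cA$. For real $x$, put $\pebb{x}{t}=x(x+1)\cdots(x+t-1)/t!$,
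with $\pebb{x}{0}=1$.

\begin{theorem}[{\cite[Theorem 1.7]{BBCH}}]\label{shadow}
Let $t\ge1$, let $\cA\subseteq\cM_n(t)$ be nonempty, and write
$|\cA|=\pebb{x}{t}$ with $x\ge1$. Then $|\partial\cA|\ge\pebb{x}{t-1}$.
\end{theorem}

We do not need Theorem~\ref{shadow}, but it too has a short direct proof. The
original argument uses compressions. A proof of Macaulay's exact bound that
avoids them, and relies instead on an inequality for binomial representations,
is given in \cite{AFL}. We follow Keevash's counting proof \cite{Kee} of
Lov\'asz's bound for sets, adding only a notion of link that suits multisets.

Section~\ref{Lov} proves Theorem~\ref{shadow}. Section~\ref{Thr}, which can be
read on its own, contains the whole proof of Theorem~\ref{main}. We do not
revisit the estimates for paths in \cite{BBCH}, which have been superseded by
\cite{BK,Moews}.

\section{Set Theory}\label{Sets}

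The two proofs in this section are independent of each other and of the results
cited above.

\subsection{Multiset analog of Lov\'asz's Theorem}\label{Lov}

Let $\cB\subseteq\cM_n(r)$ with $r\ge1$, and let $i\in[n]$. The {\it link}
$L_i\cB\subseteq\cM_{n+1}(r-1)$ consists of all vectors obtained from some
$B\in\cB$ by replacing the entry $B(i)$ with an ordered pair of nonnegative
integers whose sum is $B(i)-1$. There are $B(i)$ such pairs, and the new vector
determines $B$. Hence
\begin{equation}\label{degree}
|L_i\cB|=\sum_{B\in\cB}B(i)\qquad\mbox{and}\qquad\sum_{i=1}^n|L_i\cB|=r|\cB|.
\end{equation}

\noindent{\it Proof of Theorem~\ref{shadow}.}
We induct on $t$, for all $n$ at once. If $t=1$ both sides equal $1$. Let
$t\ge2$, and suppose that $|\partial\cA|<\pebb{x}{t-1}$. Put $u_i=|L_i\cA|$ and
$v_i=|L_i\partial\cA|$.

\medskip
\noindent{\bf Claim\ } For every $i$ we have $v_i\ge\frac{t-1}{x+t-1}\,u_i$.
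\medskip

Summing the claim over $i$ and using (\ref{degree}) gives
$|\partial\cA|\ge\frac{t}{x+t-1}|\cA|=\pebb{x}{t-1}$, a contradiction. To prove
the claim we may assume that $u_i\ge1$, and write $u_i=\pebb{y}{t-1}$ with
$y\ge1$.

Suppose that $y\le x+1$. Lowering a positive entry of a vector in $L_i\{A\}$ by
one gives a vector in $L_i\partial\{A\}$, so
$\partial L_i\cA\subseteq L_i\partial\cA$. By induction,
$$v_i\ \ge\ \pebb{y}{t-2}\ =\ \frac{t-1}{y+t-2}\,u_i\ \ge\ \frac{t-1}{x+t-1}\,u_i.$$

Suppose instead that $y>x+1$. Deleting one copy of $i$ maps the members of $\cA$
that contain $i$ injectively into $\partial\cA$. Therefore
$u_i\le\sum_{C\in\partial\cA}(C(i)+1)=v_i+|\partial\cA|$. The claim follows,
because
$$|\partial\cA|\ <\ \pebb{x}{t-1}\ =\ \frac{x}{x+t-1}\pebb{x+1}{t-1}
\ \le\ \frac{x}{x+t-1}\,u_i.$$
\pf

\subsection{Thresholds}\label{Thr}

Fix $n$ and an increasing family $\cF\subseteq\cM_n$, and abbreviate $P_r(\cF)$
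to $P_r$. For $0<p<1$, let $X_p$ be the random multiset whose multiplicities are
independent, with
$$\Pr[X_p(i)\ge j]=p^j\qquad(j=0,1,2,\ldots),$$
and put $h(p)=\Pr[X_p\in\cF]$.

Suppose that $Y$ and $Z$ each have independent multiplicities, and that
$\Pr[Y(i)\ge j]\le\Pr[Z(i)\ge j]$ for all $i$ and $j$. Then
$\Pr[Y\in\cF]\le\Pr[Z\in\cF]$, since generating $Y(i)$ and $Z(i)$ from the same
uniform random variable makes $Y\subseteq Z$. In particular, $h$ is
nondecreasing.

\begin{lemma}\label{geometric}
If $k$ is a positive integer and $p,q\in(0,1)$ satisfy
$\frac{q}{1-q}\ge k^2\frac{p}{1-p}$, then $h(p)(1-h(q))\le1/k$.
\end{lemma}

\noindent{\it Proof.}
The ratios $q/p$ and $(1-p)/(1-q)$ have product at least $k^2$, so one of them is
at least $k$.

\medskip
\noindent(1)\quad Suppose that $q\ge kp$. Let $Y$ be the union of $k$ independent
copies of $X_p$. Its multiplicities are independent, and
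$\Pr[Y(i)\ge j]\le kp^j\le q^j$ for $j\ge1$. If $Y\notin\cF$ then none of the
copies is in $\cF$, so
$$1-h(q)\ \le\ \Pr[Y\notin\cF]\ \le\ (1-h(p))^k.$$

\noindent(2)\quad Suppose that $1-p\ge k(1-q)$, so that $p\le1-k(1-q)\le q^k$.
The intersection of $k$ independent copies of $X_q$ is distributed as $X_{q^k}$.
If it is in $\cF$ then all of the copies are, so
$$h(p)\ \le\ h(q^k)\ \le\ h(q)^k.$$

In either case $h(p)(1-h(q))\le a^k(1-a)$ for some $a\in[0,1]$, and
$ka^k(1-a)\le(1+a+\cdots+a^{k-1})(1-a)\le1$.
\pf

The second lemma carries this bound over to multisets of a prescribed size.

\begin{lemma}\label{uniform}
If $k,r,s$ are positive integers with $s\ge4k^2r$, then $P_r(1-P_s)\le14/k$.
\end{lemma}

\noindent{\it Proof.}
Encode the members of $\cM_n(m)$ as words with $m$ stars and $n-1$ bars.
Shuffling $m+1$ labeled stars with $n-1$ bars and then deleting the star labeled
$m+1$ leaves a uniform shuffle of the other symbols. Thus a uniform member of
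$\cM_n(m+1)$ contains a uniform member of $\cM_n(m)$, and $P_m\le P_{m+1}$.

The probability $\Pr[X_p=A]=(1-p)^np^{|A|}$ depends only on $|A|$, so $X_p$ is
uniform once its size is given. As $P_m$ is nondecreasing, for all $p$ and $q$ we
have
\begin{equation}\label{compare}
h(p)\ge P_r\Pr[\,|X_p|>r\,],\qquad 1-h(q)\ge(1-P_s)\Pr[\,|X_q|\le s\,].
\end{equation}

The size $|X_p|$ is a sum of $n$ independent geometric variables. It has mean
$\mu=np/(1-p)$ and variance $np/(1-p)^2=\mu+\mu^2/n$. Choose $p$ and $q$ so that
$\bE|X_p|=2r$ and $\bE|X_q|=s/2$. These means have ratio at least $k^2$, so
Lemma~\ref{geometric} applies.

Markov's inequality gives $\Pr[\,|X_q|\le s\,]\ge1/2$. The variable $W=|X_p|-r$
has $\bE W=r$ and $\bE W^2\le r^2+2r+4r^2\le7r^2$. By Cauchy--Schwarz,
$$r^2\ \le\ \bigl(\bE[W\mathbf{1}_{W>0}]\bigr)^2\ \le\ 7r^2\Pr[W>0],$$
so $\Pr[\,|X_p|>r\,]\ge1/7$. Now (\ref{compare}) gives
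$P_r(1-P_s)\le14\,h(p)(1-h(q))\le14/k$.
\pf

\noindent{\it Proof of Theorem~\ref{main}.}
Take $\cF=\cF_n$. Nontriviality gives $P_0=0$, and $P_r>0$ for some $r\ge1$. Then
$P_s\to1$ as $s\to\infty$ by Lemma~\ref{uniform}. So $t$ is well defined,
$t\ge1$, and $P_{t-1}<1/2\le P_t$.

Fix a positive integer $k$, and let $n$ be so large that $\omega\ge16k^2$. Let $s$
and $r$ be the integers nearest to $t\omega$ and $t/\omega$, respectively. Since
$s\ge4k^2t$, Lemma~\ref{uniform} for the pair $(t,s)$ gives
$$1-P_s\le28/k.$$
If $r=0$ then $P_r=0$. Otherwise $t/\omega\ge1/2$, so $t\ge8$ and
$r\le2t/\omega$. Then $t-1\ge t/2\ge r\omega/4\ge4k^2r$, and Lemma~\ref{uniform}
for the pair $(r,t-1)$ gives
$$P_r\le28/k.$$
Since $k$ was arbitrary, both limits follow.
\pf

\end{document}
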